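\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\rr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\errfn}{errfn}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of phase-asymptotic stability for viscous shock profiles of hyperbolic--parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

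\begin{abstract}
Raoofi and Zumbrun showed that a viscous shock profile of any amplitude and type that satisfies the Evans function condition is nonlinearly stable, with pointwise decay and a convergent phase. We derive their theorem from the linear Green function bounds of Mascia and Zumbrun by one continuity argument, with no iteration scheme. All convolution and energy estimates are proved here. The proof also lowers the regularity required of the data from $H^5$ to $H^3$.
\end{abstract}

\section{Introduction}\label{introduction}

Let $\bar u(x)$, with $\bar u(\pm\infty)=u_\pm$, be a viscous shock profile, viewed in the frame in which it is at rest, of the system
\begin{equation}\label{main}
u_t+F(u)_x=(B(u)u_x)_x,\qquad
u=\begin{pmatrix}u^I\\ u^{II}\end{pmatrix},\quad
B=\begin{pmatrix}0&0\\ b_1&b_2\end{pmatrix}.
\end{equation}
Here $x\in\R$, $u^I\in\R^{n-r}$, $u^{II}\in\R^r$, and the eigenvalues of $b_2$ have positive real part. Our hypotheses are those of Raoofi and Zumbrun \cite{RZ}. An invertible change of variables $u\mapsto w$ and multiplication by an invertible matrix $S(w)$ are assumed to bring \eqref{main} to the form
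\begin{equation}\label{symm}
\tilde A^0w_t+\tilde Aw_x=(\tilde Bw_x)_x+\begin{pmatrix}0\\ \tilde g\end{pmatrix},
\qquad
(\tilde A^0,\tilde A,\tilde B)=(Su_w,\ S\,dF\,u_w,\ SBu_w),
\end{equation}
with the following properties, where $w_\pm=w(u_\pm)$.
\begin{itemize}
\item[(A1)] $\tilde A^0$ is symmetric positive definite, and $\tilde A_{11}$ and $\tilde A(w_\pm)$ are symmetric.
\item[(A2)] The kernel of $B(u_\pm)$ contains no eigenvector of $dF(u_\pm)$.
\item[(A3)] $\tilde B=\operatorname{diag}(0,\tilde b)$, the symmetric part of $\tilde b$ is uniformly positive definite, and $\tilde g$ is quadratic in $w_x$.
\end{itemize}
These may be replaced by
\begin{itemize}
\item[(B1)] $r=n$, that is, \eqref{main} is strictly parabolic.
\end{itemize}
In either case we assume also:
\begin{itemize}
\item[(H0)] $F$, $B$, $w$ and $S$ are of class $C^5$.
\item[(H1)] $\tilde A_{11}(\tilde A^0_{11})^{-1}$ has nonzero eigenvalues of one sign and constant multiplicity.
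\item[(H2)] $dF(u_\pm)$ has real, nonzero eigenvalues $a_1^\pm<\dots<a_n^\pm$.
\item[(H3)] The profiles near $\bar u$ with endstates $u_\pm$ form a smooth manifold $\{\bar u^\delta\}$, parametrized by small $\delta\in\R^\ell$, with $\bar u^0=\bar u$.
\end{itemize}
The profile may be of Lax, undercompressive, overcompressive or mixed type in the sense of \cite{ZH}. The type plays no part in our argument. The stability condition is expressed through the Evans function of the linearization about $\bar u$ \cite{ZH,MZ3}.
\begin{itemize}
\item[($\mathcal D$)] In $\{\operatorname{Re}\lambda\ge0\}$ the Evans function has exactly $\ell$ zeros, all at $\lambda=0$.
\end{itemize}
In case (B1) this framework presupposes that the endstates are stable in the sense of Majda and Pego \cite{MP}; see \cite[(H3)]{HZ}. We count that requirement as part of ($\mathcal D$).

Under ($\mathcal D$), Zumbrun and Howard \cite{ZH} and Mascia and Zumbrun \cite{MZ3} obtained pointwise bounds on the linearized evolution. Nonlinear stability of Lax and overcompressive profiles with real viscosity followed in \cite{MZ2,MZ4,Ra,HR,HRZ}; pointwise estimates for weak Lax shocks with artificial viscosity go back to Liu \cite{Liu}. Profiles of all types were treated by Howard and Zumbrun \cite{HZ} in case (B1), and in \cite{RZ} in general. There are shorter arguments for weaker statements. When $\ell=1$ the phase can be removed by a translation \cite[Section 3]{HZ}. Also for $\ell=1$, Yang and Zumbrun \cite{YZ} give a simple proof of orbital stability for $L^1\cap H^4$ data, which yields neither pointwise bounds nor convergence of the phase. We know of no proof of the full result other than that of \cite{RZ}.

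To state it, let
\[
\Omega:=\{a_j^-:a_j^-<0\}\cup\{a_j^+:a_j^+>0\}
\]
be the set of outgoing speeds, and put
\begin{align*}
\theta&:=\sum_{b\in\Omega}(1+t)^{-1/2}e^{-|x-bt|^2/Lt},\\
\psi_1&:=\chi\sum_{b\in\Omega}(1+|x|+t)^{-1/2}(1+|x-bt|)^{-1/2},\\
\psi_2&:=(1-\chi)\big[(1+|x-a_1^-t|+t^{1/2})^{-3/2}+(1+|x-a_n^+t|+t^{1/2})^{-3/2}\big].
\end{align*}
Here $\chi$ is the indicator function of the cone $a_1^-t\le x\le a_n^+t$. If $a_1^-$ and $a_n^+$ have the same sign, we extend the cone across the shock: it is $-\nu t\le x\le a_n^+t$ if both are positive and $a_1^-t\le x\le\nu t$ if both are negative, for any fixed $\nu>0$. Write $\jb x=(1+x^2)^{1/2}$.

\begin{theo}\label{nonlin}
Assume (A1)--(A3) or (B1), together with (H0)--(H3) and $(\mathcal D)$. There are constants $C,L>0$ such that, if $E_0:=\|\jb x^{3/2}u_0\|_{H^3}$ is small enough, the solution $\tilde u$ of \eqref{main} with data $\bar u+u_0$ is global, and for some $\delta_*\in\R^\ell$, some $C^1$ function $\delta(\cdot)$, and all $t>0$,
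\begin{equation}\label{pointwise}
\begin{gathered}
\big|\partial_x^j\big(\tilde u-\bar u^{\delta_*+\delta(t)}\big)\big|\le CE_0(\theta+\psi_1+\psi_2),\qquad j=0,1,2,\\
|\delta_*|\le CE_0,\qquad |\dot\delta(t)|\le CE_0(1+t)^{-1},\qquad |\delta(t)|\le CE_0(1+t)^{-1/2}.
\end{gathered}
\end{equation}
\end{theo}

\begin{rem}\label{compare}
This is \cite[Theorem 1.4]{RZ}, with $H^3$ in place of $H^5$ and with the case $j=2$ added. We have corrected the printed statement at two points. The weight appears there as $\jb x^{-3/2}$, a misprint, since the conclusion forces the data to decay. Also, the cone is not extended there when $a_1^-a_n^+>0$, and in that case the printed bound can fail; see Remark \ref{example}. When $a_1^-a_n^+<0$ our bound is exactly the printed one.
\end{rem}

The proof in \cite{RZ} defines the phase by integral equations that involve the linearization about the unknown limit $\bar u^{\delta_*}$. The solution, the phase and its limit are therefore constructed together, as the fixed point of an implicit iteration. This calls for an existence theory for a nonlocal system, for derivatives of the Green function in $\delta_*$, and for a second round of estimates on differences of iterates. The convolution estimates are imported from the case-by-case analyses of \cite{HZ,HR}. Three changes remove all of this.

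First, we fix the phase by a local orthogonality condition, and on a time interval $[0,T]$ we linearize about the profile reached at time $T$. No unknown limit enters, so there is no fixed point to find. Freezing the linearization at the final time is a device from the theory of solitary waves \cite{BP,BS}. That a localized projection may replace the Green function definition of the shock location was observed by Zumbrun \cite{Z2}.

Second, we prove the damping estimate of \cite{MZ4,Z1} with a weight centered at an arbitrary point, in the manner of uniformly local spaces \cite{Kato}. Its ingredients remain Goodman's weight \cite{Go} and Kawashima's compensating matrix \cite{Kaw}. In this form it transfers a pointwise bound from the perturbation to its derivatives, as short-time parabolic theory does in \cite{HZ}. So we need no integral equation for $u_x$ or $\dot\delta$. For nonlocalized damping estimates for balance laws, see \cite{Ba}.

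Third, the convolution estimates reduce to two lemmas on a single convected heat kernel. Reflected and transmitted kernels are rescaled copies of it, and the semigroup property turns the quadratic interaction into an elementary integral along a straight line.

We quote three things: exponential decay of profiles, the linear Green function bounds, and local well-posedness of \eqref{main}. Everything else is proved.

\medskip
{\bf Plan of the paper.} Sections \ref{prof} and \ref{lin} state the profile and Green function bounds. Section \ref{convolution} proves the convolution lemmas and deduces an estimate for the forced linear equation. The phase is defined in Section \ref{phase}, the energy estimate is proved in Section \ref{energy}, and Section \ref{proof} closes the argument.

\section{Profile facts}\label{prof}

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the space and time variables and of the data, and $f\approx g$ if also $g\lesssim f$. The rate $\eta>0$ may be decreased finitely many times. Throughout,
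\[
\tau:=1+t,\qquad \sigma:=1+s,\qquad |f|_k:=|f|+|\partial_xf|+\dots+|\partial_x^kf|,
\]
so that $|f|_k$ is a pointwise quantity.

The endstates are hyperbolic rest points of the profile equation \cite{MP,MZ3}. By the stable manifold theorem, therefore, uniformly for small $\delta$,
\begin{equation}\label{expdecay}
|\partial_x^j\partial_\delta^i(\bar u^\delta-u_\pm)|\lesssim e^{-\eta|x|},\qquad \pm x\ge0,\quad i\le2,\quad i+j\le4 .
\end{equation}
Set $\cF(u):=B(u)u_x-F(u)$, so that \eqref{main} reads $u_t=\cF(u)_x$, and define
\[
\cL^\delta v:=\big(d\cF(\bar u^\delta)v\big)_x,\qquad \Phi^\delta:=\partial\bar u^\delta/\partial\delta .
\]
Differentiating $\cF(\bar u^\delta)_x=0$ in $\delta$ gives $\cL^\delta\Phi^\delta=0$. The $\ell$ columns of $\Phi^0$ are linearly independent functions by (H3), so we may fix $\phi\in C_c^\infty(\R;\R^{\ell\times n})$ with $\int\phi\,\Phi^0dx=I_\ell$. For small $\delta$, the matrix $\int\phi\,\Phi^\delta dx$ then has a bounded inverse.

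\section{Linearized estimates}\label{lin}

Formulas in this section are written for $y<0$. Those for $y>0$ are their mirror images. With $x^\pm$ the positive and negative parts of $x$, let
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma(x,t;y):={}&\sum_{k=1}^n t^{-1/2}e^{-(x-y-a_k^-t)^2/Mt}e^{-\eta x^+}\\
&+\sum_{a_k^->0}\ \sum_{b\in\Omega}t^{-1/2}e^{-(x-b(t-|y|/a_k^-))^2/Mt}e^{-\eta(x\sgn b)^-},
\end{aligned}
\end{equation}
and let $\errfn(z):=\pi^{-1/2}\int_{-\infty}^ze^{-\xi^2}d\xi$.

\begin{prop}[\cite{ZH,MZ3}]\label{green}
Under the hypotheses of Theorem \ref{nonlin}, $\cL^\delta$ generates a $C^0$ semigroup on $L^2$ with kernel
\[
G(x,t;y)=H(x,t;y)+\Phi^\delta(x)e(y,t)+\tilde G(x,t;y).
\]
For some $M,\eta>0$ the following hold, uniformly for small $\delta$.
\begin{itemize}
\item[(i)] $H$ is a sum of at most $n-r$ Dirac masses in $y$, of size $O(e^{-\eta t})$, located in $|x-y|\lesssim t$.
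\item[(ii)] With constants $\beta_k>0$ and matrices $|l_k(y)|\lesssim1$, $|l_k'(y)|\lesssim e^{-\eta|y|}$,
\[
e(y,t)=\sum_{a_k^->0}\Big(\errfn\frac{y+a_k^-t}{\sqrt{4\beta_kt}}-\errfn\frac{y-a_k^-t}{\sqrt{4\beta_kt}}\Big)l_k(y).
\]
\item[(iii)] $|\tilde G|\lesssim\Gamma+e^{-\eta(|x-y|+t)}$ and, apart from Dirac masses as in (i),
\[
|\tilde G_y|\lesssim(t^{-1/2}+e^{-\eta|y|})\Gamma+e^{-\eta(|x-y|+t)}.
\]
\end{itemize}
\end{prop}

\begin{rem}
This is the linear theory on which \cite{RZ} also rests, and we do not reprove it. The bounds are displayed in \cite{MZ3} for a single Lax or overcompressive profile. That the proofs of \cite{ZH,MZ3} cover all types, uniformly in $\delta$, is recorded in \cite[Proposition 1]{HZ} and \cite[Proposition 3.1]{RZ}; see also \cite[Proposition 2.1]{YZ}. We use less than \cite{RZ} does, since no derivative in $x$, $t$ or $\delta$ appears above. The Dirac masses allowed in (iii) are those of \cite[Proposition 3.2]{MZ2}.
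\end{rem}

\begin{cor}\label{ecor}
We have $e(y,t)=e_\infty(y)+\tilde e(y,t)$, where, for $y\ne0$,
\begin{align*}
|e_\infty|&\lesssim1,& |e_\infty'|&\lesssim e^{-\eta|y|},\\
|\tilde e|&\lesssim e^{-\eta t}+\one_{\{|y|\ge\eta t\}},& |\tilde e_y|&\lesssim\Gamma(0,t;y)+e^{-\eta(|y|+t)}.
\end{align*}
\end{cor}

\begin{proof}
Take $e_\infty=\sum l_k$. The coefficient of $l_k$ in (ii) is bounded, and equals $1+O(e^{-\eta t})$ for $|y|\le a_k^-t/2$. Its $y$-derivative is $O(t^{-1/2}e^{-(y+a_k^-t)^2/4\beta_kt})$, which is $O(\Gamma(0,t;y))$ since we may assume $M\ge4\beta_k$.
\end{proof}

All the terms of $\Gamma$ have one form. Indeed, $x-b(t-|y|/a)=(\mu x-y-at)/\mu$ with $\mu=a/b$. So for $M_1$ large, each term is at most a multiple of
\begin{equation}\label{term}
e^{-\eta\dist(x,J)}g_a(\mu x-y,t),\qquad g_a(x,t):=(\pi M_1t)^{-1/2}e^{-(x-at)^2/M_1t},
\end{equation}
where one of the following holds:
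\begin{itemize}
\item[(K1)] $a<0$, $a\in\Omega$, $\mu=1$, $J=\{x\le0\}$ (outgoing);
\item[(K2)] $a>0$, $\mu=1$, $J=\{x\le0\}$ (incoming);
\item[(K3)] $a>0$, $\mu=a/b$ with $b\in\Omega$, $J=\{\mu x\ge0\}$ (scattered).
\end{itemize}
We fix $L_0:=4M_1\max\mu^{-2}$, the maximum being over all terms for both signs of $y$, and take $L:=2L_0$.

\section{Convolution lemmas}\label{convolution}

For a finite, possibly empty, set $\Sigma$ of nonzero speeds, let $I_\Sigma$ be the convex hull of $\Sigma\cup\{0\}$, and define
\begin{gather*}
\rho_\Sigma:=\sqrt\tau+\min\Big(|x|+t,\ \min_{b\in\Sigma}|x-bt|\Big),\qquad
d_\Sigma:=\sqrt\tau+\dist(x,tI_\Sigma),\\
P_\Sigma:=\rho_\Sigma^{-1/2}d_\Sigma^{-1},\qquad
\theta_b:=\tau^{-1/2}e^{-(x-bt)^2/L_0\tau},\qquad
W_\Sigma:=P_\Sigma+\sum_{b\in\Sigma}\theta_b .
\end{gather*}
Since $d_\Sigma\le\rho_\Sigma$, we have $(1+|x|+t)^{-3/2}\lesssim P_\Sigma\le d_\Sigma^{-3/2}$, and
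\begin{equation}\label{gaussP}
\tau^{-3/4}e^{-(x-bt)^2/2L_0\tau}\lesssim(\sqrt\tau+|x-bt|)^{-3/2}\le P_\Sigma\qquad(b\in\Sigma).
\end{equation}
The perturbation will be measured against $W$, and sources in the shock layer against $V$, where
\[
W:=\begin{cases}W_\Omega,&\Omega\ne\emptyset,\\ (1+|x|+t)^{-3/2},&\Omega=\emptyset,\end{cases}
\qquad V:=e^{-\eta|x|}\tau^{-3/2}.
\]
The results of this section hold for any positive rate $\eta$ in $V$.

\begin{lem}[The weights]\label{weights}
\leavevmode
\begin{itemize}
\item[(a)] $(1+|x|+t)^{-3/2}\lesssim W\lesssim\theta+\psi_1+\psi_2$ for $t>0$. Also $W(0,t)\lesssim\tau^{-1}$ and $\|W(t)\|_{L^2}\lesssim1$, and $W\approx\jb x^{-3/2}$ on bounded time intervals.
\item[(b)] Each of $P_\Sigma$, $W_\Sigma$, $W$ is \emph{temperate}, meaning that
\[
f(y,s)\lesssim(1+|x-y|+|t-s|)^3f(x,t).
\]
\item[(c)] $P_\Sigma$ increases with $\Sigma$, and $P_\Sigma(\mu x,t)\approx P_{\Sigma/\mu}(x,t)$ for fixed $\mu\ne0$. On $\{x\le0\}$, deleting the positive speeds from $\Sigma$ changes $P_\Sigma$ and $W_\Sigma$ by bounded factors. The same holds on $\{x\ge0\}$ for the negative speeds.
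\end{itemize}
\end{lem}

\begin{proof}
(a) Only the upper bound by $\theta+\psi_1+\psi_2$, for $\Omega\ne\emptyset$ and $t\ge1$, needs comment. We have $\theta_b\le\theta$. Where $\chi=1$, $d_\Omega\gtrsim(1+|x|+t)^{1/2}$, so $P_\Omega\lesssim\psi_1$. Where $\chi=0$, $P_\Omega\le d_\Omega^{-3/2}\lesssim\psi_2$.

(b) The functions $\rho_\Sigma$, $d_\Sigma$ and $1+|x|+t$ are Lipschitz and at least $1$. This gives the claim, with exponent $3/2$, for the algebraic weights. By \eqref{gaussP}, $|\nabla_{x,t}\theta_b|\lesssim P_\Sigma$ for $b\in\Sigma$. Integrating this from $(x,t)$ to $(y,s)$ gives the claim for $W_\Sigma$.

(c) The first two statements follow from the definitions. If $x\le0<b$, then $b$ does not affect $d_\Sigma$, while $|x-bt|\approx|x|+t$ and hence $\theta_b\lesssim(1+|x|+t)^{-3/2}$.
\end{proof}

In particular,
\begin{equation}\label{layer}
e^{-\eta|x|}W(x,t)\lesssim e^{-\eta|x|/2}\tau^{-1},\qquad e^{-\eta|x|}W(0,t)\lesssim W(x,t).
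\end{equation}
Below, $*$ denotes convolution in $x$ over the whole line.

\begin{lem}[Linear estimates]\label{linear}
For $a\ne0$, the function $k_a(t):=g_a(t)*\jb\cdot^{-3/2}$ satisfies
\begin{gather}
(1+|x|+t)^{-3/2}\lesssim k_a\lesssim\tau^{-1/2}e^{-(x-at)^2/4M_1\tau}+(\sqrt\tau+|x-at|)^{-3/2},\label{kbound}\\
\int_0^tg_a(t-s)*V(s)\,ds\lesssim k_a(t).\label{Vbound}
\end{gather}
\end{lem}

\begin{proof}
Put $X=x-at$, so that $k_a=\int g_0(X-y,t)\jb y^{-3/2}dy$. The region $|X-y|\le\sqrt t$ gives the lower bound. For $t\le1$, $k_a\lesssim\jb X^{-3/2}$. For $t\ge1$, $k_a\lesssim t^{-1/2}$, which suffices if $|X|\le\sqrt\tau$. If $|X|\ge\sqrt\tau$, the regions $|y|\le|X|/2$ and $|y|\ge|X|/2$ give the two terms in \eqref{kbound}.

For \eqref{Vbound} we exhibit a supersolution. By reflection assume $a>0$. For small $\kappa>0$ let $k:=g_a*\jb{\kappa\,\cdot}^{-3/2}\approx k_a$ and $h:=2+\tanh\kappa x$. Then $|k_x|\le\kappa k$ and $|h''|\le2\kappa h'$, so
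\begin{align*}
\big(\partial_t+a\partial_x-\tfrac{M_1}4\partial_x^2\big)(hk)
&=ah'k-\tfrac{M_1}4h''k-\tfrac{M_1}2h'k_x\\
&\ge(a-M_1\kappa)h'k\gtrsim e^{-2\kappa|x|}(1+|x|+t)^{-3/2}\gtrsim V.
\end{align*}
Duhamel's formula for $hk$ now gives \eqref{Vbound}.
\end{proof}

\begin{lem}[Nonlinear estimate]\label{quadratic}
Let $a\ne0$ and $\Sigma':=\Sigma\cup\{a\}$. Then
\begin{equation}\label{quad}
\int_0^t(t-s)^{-1/2}g_a(t-s)*W_\Sigma(s)^2\,ds\lesssim P_{\Sigma'}(t)+\one_{\{a\in\Sigma\}}\theta_a(t).
\end{equation}
\end{lem}

\begin{proof}
For $t\le1$ the left side is $O(\jb x^{-3})$, so let $t\ge1$.

{\it Reduction to transport.} Let $g(t):=(\pi L_0t)^{-1/2}e^{-x^2/L_0t}$, and let $\Delta_z$ be the unit mass at $z$. Since $\rho_\Sigma$ and $d_\Sigma$ are $1$-Lipschitz in $x$ and at least $\sqrt\tau$, a shift by $z$ changes $P_\Sigma$ by a factor of at most $(1+|z|/\sqrt\tau)^{3/2}$. Hence, for every $\Sigma$,
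\begin{equation}\label{smooth}
g(\tau)*P_\Sigma(t)^j\approx P_\Sigma(t)^j,\qquad j=1,2.
\end{equation}
Together with $\theta_b(s)^2\le\sigma^{-1/2}\theta_b(s)$, this gives
\[
W_\Sigma(s)^2\lesssim g(\sigma)*f_s,\qquad f_s:=P_\Sigma(s)^2+\sigma^{-1/2}\sum_{b\in\Sigma}\Delta_{bs}.
\]
Now $g_0\lesssim g$, and $g(t-s)*g(\sigma)=g(\tau)$ does not depend on $s$. So the left side of \eqref{quad} is at most a multiple of $g(\tau)*\cJ$, where $\cJ$ is the measure
\[
\cJ:=\int_0^t(t-s)^{-1/2}f_s\big(\cdot-a(t-s)\big)\,ds .
\]
With $D:=\dist(x,tI_{\Sigma'})$, we claim that
\begin{equation}\label{Jbound}
\cJ\lesssim\one_{\{a\in\Sigma\}}\Delta_{at}+P_{\Sigma'}+\one_{\{D\le\sqrt\tau\}}\sum_{b\in\Sigma'}t^{-1/2}|x-bt|^{-1/2}.
\end{equation}
This implies the lemma. Where $|x-bt|\ge\sqrt\tau$, the $b$th term of the sum is $O(P_{\Sigma'})$. The rest of that term has mass $O(\tau^{-1/4})$ and lies within $\sqrt\tau$ of $bt$, so its convolution with $g(\tau)$ is $O(P_{\Sigma'})$ by \eqref{gaussP}. Finally $g(\tau)*\Delta_{at}\approx\theta_a$, and $g(\tau)*P_{\Sigma'}\approx P_{\Sigma'}$ by \eqref{smooth}.

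{\it The point masses.} The mass with $b=a$, if present, contributes at most $\Delta_{at}\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi\Delta_{at}$ to $\cJ$. For $b\ne a$, the substitution $x=a(t-s)+bs$ produces a density, supported between $at$ and $bt$, of at most
\[
|x-at|^{-1/2}|x-bt|^{-1/2}\lesssim t^{-1/2}\big(|x-at|^{-1/2}+|x-bt|^{-1/2}\big).
\]

{\it The algebraic part.} Put $y=x-a(t-s)$, and suppose first that $D\ge\sqrt\tau$. By convexity $a(t-s)+sI_\Sigma\subset tI_{\Sigma'}$, so $d_\Sigma(y,s)\ge D$. The contribution to $\cJ$ is thus at most $2\sqrt t\,D^{-3}\le2D^{-2}$. This is $O(P_{\Sigma'})$, because $d_{\Sigma'}\le2D$ and $\rho_{\Sigma'}\lesssim D+\tau\lesssim D^2$.

If $D\le\sqrt\tau$, use $P_\Sigma(y,s)^2\le\sigma^{-5/4}\rho_\Sigma(y,s)^{-1/2}$ and $|y|+s\gtrsim|y-as|$. Distinguishing $s\le t/2$ from $s\ge t/2$, we get
\begin{equation}\label{split}
(t-s)^{-1/2}P_\Sigma(y,s)^2\lesssim\big(t^{-1/2}\sigma^{-5/4}+t^{-1}(t-s)^{-1/2}\big)\sum_{b\in\Sigma'}|y-bs|^{-1/2}.
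\end{equation}
For nonincreasing $h\ge0$ and all real $X$, $\lambda$,
\begin{equation}\label{A1}
\int_0^\infty h(s)|X+\lambda s|^{-1/2}ds\le4|X|^{-1/2}\int_0^\infty h(s)\,ds .
\end{equation}
By superposition it is enough to check this for $h=\one_{[0,s_0]}$. It is clear if $|\lambda|s_0\le|X|/2$, and otherwise the left side is at most $(8s_0/|\lambda|)^{1/2}\le4s_0|X|^{-1/2}$. Now
\[
y-bs=(x-at)+(a-b)s=(x-bt)+(b-a)(t-s).
\]
Apply \eqref{A1} to the first weight in \eqref{split} in the variable $s$, and to the second in the variable $t-s$. Both weights have integral $O(t^{-1/2})$ over $[0,t]$, and \eqref{Jbound} follows.
\end{proof}

\begin{cor}\label{Gammacor}
For all $x$ and $t>0$,
\[
\int\Gamma(x,t;y)\jb y^{-3/2}dy+\int_0^t\!\!\int\Gamma(x,t-s;y)\Big(\frac{W^2}{\sqrt{t-s}}+V\Big)(y,s)\,dy\,ds\lesssim W(x,t).
\]
\end{cor}

\begin{proof}
By symmetry we consider only $y<0$, and one term \eqref{term}. Let $\Sigma:=\Omega\cap(-\infty,0)$, so that $W\lesssim W_\Sigma$ for $y<0$ by Lemma \ref{weights}(c). The term contributes at most a multiple of $e^{-\eta\dist(x,J)}Z(\mu x,t)$, where
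\[
Z:=k_a+\begin{cases}W_\Sigma,&a<0,\\ P_{\Sigma\cup\{a\}},&a>0,\ \Omega\ne\emptyset,\\ 0,&\Omega=\emptyset.\end{cases}
\]
This follows from Lemmas \ref{linear} and \ref{quadratic}. When $\Omega=\emptyset$ we replace Lemma \ref{quadratic} by $W(s)^2\lesssim\sigma^{-3/2}k_a(s)$ and $g_a(t-s)*k_a(s)=k_a(t)$.

Both $Z$ and $W$ are temperate in $x$. It therefore suffices to show $Z(\mu x,t)\lesssim W(x,t)$ on $J$: off $J$ we compare each with its value at $x=0$ and use the exponential factor. We apply \eqref{kbound}, \eqref{gaussP} and Lemma \ref{weights}(c).

In case (K1), $k_a\lesssim W_{\{a\}}\le W$ and $W_\Sigma\le W$. In case (K2), on $J$ we have $k_a\lesssim(1+|x|+t)^{-3/2}$ and $P_{\Sigma\cup\{a\}}\lesssim P_\Sigma\le P_\Omega$. In case (K3), $\mu x-at=\mu(x-bt)$, so $k_a(\mu x,t)\lesssim W_{\{b\}}(x,t)$ by the choice of $L_0$. Moreover, on $J$,
\[
P_{\Sigma\cup\{a\}}(\mu x,t)\lesssim P_{\{a\}}(\mu x,t)\approx P_{\{b\}}(x,t)\le W(x,t).\qedhere
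\]
\end{proof}

\begin{prop}[The forced linear equation]\label{forced}
Let $\delta$ be small, and let $U\in C([0,T];H^2)\cap C^1([0,T];L^2)$ solve $U_t-\cL^\delta U=Q_x+R$, where $Q$, $Q_x$, $R$ are continuous and
\[
|U(x,0)|\le m\jb x^{-3/2},\qquad |Q|+|Q_x|\le mW^2,\qquad |R|\le mV.
\]
Then there is $\alpha:[0,T]\to\R^\ell$ such that, for $0\le t\le t'\le T$,
\[
|U-\Phi^\delta\alpha|\lesssim mW,\qquad |\alpha(t')-\alpha(t)|\lesssim m\tau^{-1/2}.
\]
The constants do not depend on $\delta$, $m$ or $T$.
\end{prop}

\begin{proof}
Take $m=1$. Since $W^2\lesssim V$ for $|x|\le1$, we may cut off $Q$ near $x=0$ and put the derivative of the removed part into $R$. So we assume that $Q$ vanishes near $x=0$, and integration by parts produces no terms there. Define
\[
\alpha(t):=\int e(y,t)U(y,0)\,dy+\int_0^t\!\!\int\big(e(y,t-s)R(y,s)-e_y(y,t-s)Q(y,s)\big)\,dy\,ds.
\]
By Duhamel's formula,
\[
U-\Phi^\delta\alpha=\int(H+\tilde G)U(y,0)\,dy+\int_0^t\!\!\int\big(H(Q_y+R)+\tilde GR-\tilde G_yQ\big)\,dy\,ds,
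\]
with kernels evaluated at $(x,t;y)$ and $(x,t-s;y)$ respectively. The data and sources are all $O(W)$, and $W$ is temperate. Hence the Dirac masses and the kernel $e^{-\eta(|x-y|+t)}$ contribute $O(W)$. The remaining terms are $O(W)$ by Corollary \ref{Gammacor}, since $e^{-\eta|y|}W^2\lesssim e^{-\eta|y|/2}\sigma^{-2}$ by \eqref{layer}.

Next, split $\alpha$ as in Corollary \ref{ecor}. The part involving $e_\infty$ is a constant plus $\int_0^tO(\sigma^{-3/2})\,ds$, so it changes by $O(\tau^{-1/2})$ between $t$ and $t'$. The part involving $\tilde e$ is itself $O(\tau^{-1/2})$. Indeed,
\[
\int|\tilde e(y,t)|\jb y^{-3/2}dy\lesssim\tau^{-1/2},\qquad
\int_0^t\!\!\int|\tilde e(y,t-s)|V(y,s)\,dy\,ds\lesssim\tau^{-3/2},
\]
while Corollary \ref{Gammacor} at $x=0$, with $1\le\sqrt t/\sqrt{t-s}$, gives
\[
\int_0^t\!\!\int|\tilde e_y(y,t-s)|W(y,s)^2dy\,ds\lesssim(1+\sqrt t)\,W(0,t)\lesssim\tau^{-1/2}.\qedhere
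\]
\end{proof}

\section{Local existence and choice of phase}\label{phase}

We use the standard local theory for \eqref{main} itself \cite{Kaw,Z1}. If $u_0$ is small in $H^3$, there is a unique local solution with
\[
\tilde u-\bar u\in C_tH^3\cap C^1_tH^1,\qquad w^{II}(\tilde u)-w^{II}(\bar u)\in L^2_tH^4,
\]
and it continues as long as $\|\tilde u-\bar u\|_{H^3}$ stays small. Let $\eps>0$ be a small constant, to be fixed in Lemma \ref{damping}, and let $E_0\ll\eps$. Denote by $[0,T_*)$ the maximal interval on which the solution exists and $\|\tilde u-\bar u\|_{H^3}<\eps$.

The map $\delta\mapsto\int\phi\,\bar u^\delta dx$ has derivative $I_\ell$ at $0$. By the inverse function theorem, the conditions
\begin{equation}\label{orth}
u:=\tilde u-\bar u^{\gamma(t)},\qquad \int\phi(x)u(x,t)\,dx=0
\end{equation}
define a $C^1$ phase $\gamma$ on $[0,T_*)$. By \eqref{expdecay},
\begin{equation}\label{initial}
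|\gamma(t)|+\|u(t)\|_{H^3}\lesssim\eps,\qquad |\gamma(0)|+\|\jb x^{3/2}u(0)\|_{H^3}\lesssim E_0.
\end{equation}
We have $\tilde u_t=(\cF(\tilde u)-\cF(\bar u^\gamma))_x$, and differentiating \eqref{orth} gives $(\int\phi\,\Phi^\gamma)\dot\gamma=\int\phi\,\tilde u_t$. Hence
\begin{equation}\label{gammadot}
|\tilde u_t|\lesssim|u|_2,\qquad |\dot\gamma|\lesssim\int|\phi|\,|u|_2\,dx.
\end{equation}
The quantity to be controlled is
\begin{equation}\label{zeta}
\zeta(T):=\sup_{0\le t\le t'\le T}\Big(\|u(t)/W(t)\|_{L^\infty}+(1+t)^{1/2}|\gamma(t')-\gamma(t)|\Big).
\end{equation}

\section{Auxiliary energy estimate}\label{energy}

For $x_0\in\R$ let $\|f\|_{k,x_0}^2:=\int e^{-\eps|x-x_0|}|f|_k^2\,dx$.

\begin{lem}[Localized damping]\label{damping}
If $\eps$ is small enough, there are $c,C>0$ such that, for all $x_0\in\R$ and $t<T_*$,
\begin{equation}\label{damp}
\|u(t)\|_{3,x_0}^2\le Ce^{-ct}\|u(0)\|_{3,x_0}^2+C\int_0^te^{-c(t-s)}\|u(s)\|_{0,x_0}^2\,ds.
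\end{equation}
\end{lem}

\begin{proof}
In case (B1), take $w=u$ and let $S$ be the symmetric positive definite solution of $SB+B^tS=I$. Then \eqref{symm} and (A3) hold, with no component $w^I$. In both cases we drop the tildes on the coefficients of \eqref{symm} and evaluate them at $\tilde w:=w(\tilde u)$. The integrations by parts below are justified by Friedrichs mollification, as usual.

{\it The differentiated equations.} Put
\begin{gather*}
\bar w:=w(\bar u^{\gamma(t)}),\qquad v:=\tilde w-\bar w,\qquad z:=v_{xxx},\\
p:=e^{-\eta|x|},\qquad q:=p+\eps,\qquad \rr:=|v|_2+p|\dot\gamma|.
\end{gather*}
Then $|v|_k\approx|u|_k$ for $k\le3$. By \eqref{expdecay}, \eqref{initial} and \eqref{gammadot}, $|\tilde w-w_\pm|_2+|\tilde w_t|\lesssim q$ for $\pm x\ge0$. Let $[\,\cdot\,]$ denote the value of an expression at $\tilde w$ minus its value at $\bar w$. For each fixed $t$, $\bar w$ is a steady solution of \eqref{symm}, so
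\[
v_t=(A^0)^{-1}\Big(-[Aw_x]+\begin{pmatrix}0\\ [bw^{II}_x]_x+[g]\end{pmatrix}\Big)-(\partial_\delta\bar w)\dot\gamma .
\]
For any $C^4$ coefficient $\mathsf a(w)$, the Leibniz rule gives
\[
\partial_x^2[\mathsf aw_x]=\mathsf az+O(|v|_2),\qquad
\partial_x^3[\mathsf aw_x]=\mathsf az_x+O(q|z|+|v|_2).
\]
Since $g$ is quadratic in $w_x$, we have likewise $\partial_x^2[g]=O(q|z|+|v|_2)$ and $\partial_x^3[g]=(g_{w_x}z)_x+O(q|z|+|v|_2)$, with $g_{w_x}=O(q)$. The first two $x$-derivatives of $(A^0)^{-1}$ are $O(q)$, and the third is $O(1+|z|)$. Therefore $|v_t|\lesssim\rr$ and
\begin{gather}
v_{xxt}=-(A^0)^{-1}Az+O(|z^{II}_x|+q|z|+\rr),\label{second}\\
A^0z_t+Az_x=\begin{pmatrix}0\\ bz^{II}_x+O(q|z|+\rr)\end{pmatrix}_{\!x}+O(q|z|+q|z_x^{II}|+\rr).\label{third}
\end{gather}

{\it The weight.} By (A1) and (H1), $\varsigma A_{11}$ is uniformly positive definite for one choice of $\varsigma=\pm1$. With $\Lambda\ge1$ to be chosen, set
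\[
\omega(x):=\exp\Big(-\eps|x-x_0|-\varsigma\Lambda\int_0^xp\Big),
\]
and let $\|\cdot\|$ be the norm of $L^2(\omega\,dx)$. For fixed $\Lambda$ we have $\omega\approx e^{-\eps|x-x_0|}$ and $|\omega'|\lesssim\omega$, uniformly in $x_0$. Integration by parts then gives the interpolation inequality $\|f_x\|\le\eps'\|f_{xx}\|+C_{\eps',\Lambda}\|f\|$ for every $\eps'>0$. Also $\|p\dot\gamma\|\le C_\Lambda\||v|_2\|$ by \eqref{gammadot}, because $\int\omega p^2\le C_\Lambda\min_{\operatorname{supp}\phi}\omega$ when $\eps\le\eta$. So the quantities
\[
X:=\|z\|+\|z^{II}_x\|,\qquad N:=\|z^{II}\|+\|\rr\|
\]
satisfy
\begin{equation}\label{interp}
N\le\eps'X+C_{\eps',\Lambda}\|v\|\qquad\text{for every }\eps'>0.
\end{equation}
We write $\cN$ for any term bounded by $C_\Lambda N(X+N)$. In the next two steps, $c$ and $C$ do not depend on $\Lambda$, $\eps$ or $x_0$.

{\it The symmetric estimate.} Pair \eqref{third} with $\omega z$. The convection term is
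\begin{align*}
-\int\omega z\cdot Az_x={}&\frac12\int z^I\cdot(\omega A_{11})_xz^I+\int\omega z^I\cdot(A_{21}^t-A_{12})z_x^{II}\\
&+\int z^{II}\cdot\big((\omega A_{21})_xz^I-\omega A_{22}z^{II}_x\big).
\end{align*}
The first term on the right is at most $\int\omega(Cq-c\Lambda p)|z^I|^2$, and replacing $z^I$ by $z$ there costs only $\cN$. In the second, $A_{21}^t-A_{12}=O(q)$, because $A(w_\pm)$ is symmetric. The third is $\cN$. After one integration by parts, the right side of \eqref{third} contributes at most
\[
-c\|z_x^{II}\|^2+C\int\omega q|z|\big(|z|+|z_x^{II}|\big)+\cN.
\]
Using $A^0_t=O(q)$ and Young's inequality, we obtain
\begin{equation}\label{E1}
\frac12\frac d{dt}\int\omega z\cdot A^0z\le\int\omega\big((Cq-c\Lambda p)|z|^2-c|z_x^{II}|^2\big)+\cN .
\end{equation}

{\it The compensating estimate.} At either endstate let $r_j$ be the eigenvectors of $(A^0)^{-1}A$, with the distinct eigenvalues $a_j^\pm$. By (A2), $r_j^{II}\ne0$. Define a skew-symmetric matrix $K_\pm$ by $r_i\cdot K_\pm r_j=2\,r_i^{II}\cdot r_j^{II}/(a_i^\pm-a_j^\pm)$ for $i\ne j$. For $z=\sum\xi_jr_j$,
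\[
z\cdot K_\pm\big((A^0)^{-1}A\big)(w_\pm)z+|z^{II}|^2=\sum_j\xi_j^2|r_j^{II}|^2\ge c|z|^2 .
\]
Let $K(x)$ be smooth and skew-symmetric, and equal to $K_\pm$ for $\pm x\ge1$. Then
\[
\frac12\frac d{dt}\int\omega z\cdot Kv_{xx}=\int\omega z\cdot Kv_{xxt}-\frac12\int v_{xxt}\cdot(\omega K)_xv_{xx}.
\]
Insert \eqref{second}. The last integral is $\cN$, and $K(A^0)^{-1}A$ is within $O(q)$ of its limit on each half-line. Thus
\begin{equation}\label{E2}
\frac12\frac d{dt}\int\omega z\cdot Kv_{xx}\le\int\omega\big((Cq-c)|z|^2+C|z_x^{II}|^2\big)+\cN .
\end{equation}
In case (B1), $z=z^{II}$ and $\|z\|^2=\cN$, so \eqref{E2} holds with $K=0$.

{\it Conclusion.} Take the same $c\le C$ in \eqref{E1} and \eqref{E2}, and choose
\[
\kappa=c/(2C),\qquad \Lambda=2C/c,\qquad \eps\le\kappa c/(4C).
\]
Then $2Cq-c\Lambda p-\kappa c\le-\kappa c/2$. By interpolation, for $C_1$ large,
\[
\cE:=\frac12\int\omega\,(z\cdot A^0z+\kappa z\cdot Kv_{xx})+C_1\|v\|^2\approx\|u\|^2_{3,x_0}.
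\]
Since $|v_t|\lesssim\rr$, the derivative of $C_1\|v\|^2$ is $\cN$. Adding \eqref{E1} to $\kappa$ times \eqref{E2} therefore gives $\dot\cE\le-c'X^2+\cN$ with $c'>0$. By \eqref{interp}, $\dot\cE\le-c''\cE+C'\|v\|^2$ with $c''>0$, and \eqref{damp} follows on integration.
\end{proof}

From now on $\eps$ is fixed, and constants may depend on it.

\begin{cor}\label{derivatives}
The function $\zeta$ is finite and continuous on $[0,T_*)$, and $\zeta(0)\lesssim E_0$. For $t\le T<T_*$ and all $x$,
\begin{equation}\label{slaved}
\frac{|u|_2(x,t)}{W(x,t)}+(1+t)|\dot\gamma(t)|+\|\tilde u(t)-\bar u\|_{H^3}\lesssim E_0+\zeta(T).
\end{equation}
\end{cor}

\begin{proof}
Sobolev's inequality on $[x-1,x+1]$ gives $|u|_2(x,t)\lesssim\|u(t)\|_{3,x}$, and \eqref{initial} gives $\|u(0)\|_{3,x}\lesssim E_0\jb x^{-3/2}$. By Gronwall's inequality in \eqref{damp}, and then \eqref{gammadot},
\[
|u|_2+|u_t|\lesssim e^{Ct}E_0\jb x^{-3/2}.
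\]
On bounded time intervals $|W_t|\lesssim W\approx\jb x^{-3/2}$. So $t\mapsto u(t)/W(t)$ is locally Lipschitz with values in $L^\infty$, which proves the first assertion.

Now insert $|u|\le\zeta(T)W$ into \eqref{damp}. Since $W$ is temperate,
\[
\|u(t)\|_{3,x}\lesssim(E_0+\zeta(T))W(x,t).
\]
This bounds $|u|_2$, and hence $\dot\gamma$ by \eqref{gammadot} and \eqref{layer}. Squaring and integrating in $x$ bounds $\|u(t)\|_{H^3}$. Finally, $\|\bar u^{\gamma(t)}-\bar u\|_{H^3}\lesssim|\gamma(t)|\le|\gamma(0)|+\zeta(T)$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{nonlin}]
Fix $T<T_*$ and linearize about $\bar u^{\gamma(T)}$. By \eqref{orth},
\[
u_t=\cL^{\gamma(t)}u+Q_x-\Phi^{\gamma(t)}\dot\gamma,\qquad
Q:=\cF(\bar u^{\gamma}+u)-\cF(\bar u^{\gamma})-d\cF(\bar u^{\gamma})u .
\]
Since $\cL^{\gamma(T)}\Phi^{\gamma(T)}=0$, the function $U:=u+\Phi^{\gamma(T)}(\gamma(t)-\gamma(0))$ satisfies $U(0)=u(0)$ and
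\[
U_t-\cL^{\gamma(T)}U=Q_x+R,\qquad
R:=(\cL^{\gamma(t)}-\cL^{\gamma(T)})u+(\Phi^{\gamma(T)}-\Phi^{\gamma(t)})\dot\gamma .
\]
On $[0,T]$, Taylor's theorem with \eqref{expdecay}, \eqref{slaved} and \eqref{layer} gives
\begin{align*}
|Q|+|Q_x|&\lesssim|u|_2^2\lesssim(E_0+\zeta(T))^2W^2,\\
|R|&\lesssim e^{-\eta|x|}|\gamma(t)-\gamma(T)|\,(|u|_2+|\dot\gamma|)\lesssim(E_0+\zeta(T))^2e^{-\eta|x|/2}\tau^{-3/2}.
\end{align*}
So Proposition \ref{forced} applies with $m\lesssim E_0+\zeta(T)^2$. It gives
\[
|u+\Phi^{\gamma(T)}\beta|\lesssim mW,\qquad \beta(t):=\gamma(t)-\gamma(0)-\alpha(t).
\]
Integrate $u+\Phi^{\gamma(T)}\beta$ against $\phi$. The term $u$ drops out by \eqref{orth}, leaving $|\beta(t)|\lesssim mW(0,t)\lesssim m\tau^{-1}$. By \eqref{layer} it follows that $|u|\lesssim mW$. For $t\le t'\le T$ we also get
\[
|\gamma(t')-\gamma(t)|\le|\alpha(t')-\alpha(t)|+|\beta(t')|+|\beta(t)|\lesssim m\tau^{-1/2}.
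\]
Thus, with $C_0$ independent of $T$,
\[
\zeta(T)\le C_0\big(E_0+\zeta(T)^2\big),\qquad 0\le T<T_* .
\]
We may assume $\zeta(0)\le C_0E_0$. If $4C_0^2E_0<1$, the inequality excludes the value $\zeta=2C_0E_0$, so by continuity $\zeta<2C_0E_0$ on $[0,T_*)$. For $E_0$ small, \eqref{slaved} then gives $\|\tilde u-\bar u\|_{H^3}\le\eps/2$ on $[0,T_*)$. Hence $T_*=\infty$.

By \eqref{zeta}, $\gamma(t)$ has a limit $\delta_*$, and $\delta(t):=\gamma(t)-\delta_*$ satisfies $|\delta(t)|\lesssim E_0\tau^{-1/2}$. Also $|\delta_*|\le|\gamma(0)|+|\delta(0)|\lesssim E_0$. The remaining bounds in \eqref{pointwise} follow from \eqref{slaved} and Lemma \ref{weights}(a).
\end{proof}

\begin{rem}\label{example}
The following example, which is not used above, shows that the cone $[a_1^-t,a_n^+t]$ can be too small when $a_1^-a_n^+>0$. Take $B=I$ and
\[
F(u)=\big(\tfrac12u_1^2,\ \tfrac14(5+3u_1)u_2,\ 3u_3\big),\qquad \bar u=(-\tanh(x/2),0,0).
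\]
The speeds are $1,2,3$ at $u_-$ and $-1,\frac12,3$ at $u_+$, so this is a Lax profile and the cone is $[t,3t]$. The linearized operator is diagonal. Its first entry is that of the Burgers shock, and the other two have positive convection, so that by the maximum principle they contribute no zero to the Evans function. Thus ($\mathcal D$) holds.

Perturb only $u_2$, by $E_0y_0^{-3/2}\varphi(x-y_0)$, with $\varphi\ge0$ a fixed bump function and $y_0\to+\infty$. The weighted norm of the data is comparable to $E_0$. The component $u_2$ solves the linear equation $v_t+(c(x)v)_x=v_{xx}$, with $c\ge\frac12$ and $c=\frac12+O(e^{-x})$. At time $t=y_0^{5/3}$, a fixed fraction of its mass lies within $O(\sqrt t)$ of $t/2+t^{3/5}$. Somewhere in that region, therefore, $u_2\gtrsim E_0y_0^{-3/2}t^{-1/2}=E_0t^{-7/5}$. Every profile $\bar u^\delta$ has second component zero, and with the cone $[t,3t]$ one would have $\theta+\psi_1+\psi_2=O(t^{-3/2})$ there.
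\end{rem}

\end{document}
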